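# The complete graph minimises the stationary cover time of large reversible Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aldous and Fill asked for a proof that every reversible Markov chain on $n$ states, started from stationarity, has expected cover time at least that of the complete graph. We prove this for all sufficiently large $n$, with uniqueness of the minimiser and a stability estimate of optimal order. The proof uses a bootstrap resembling one that Ottolini and Steinerberger used for hitting times in Erdős–Rényi graphs. It also uses a new comparison principle: expected cover-and-return times are monotone in the commute times, with no loss of constant.

## 1. Introduction

Let $P$ be an irreducible reversible transition matrix on a set $V$ of $n\ge2$ states, with stationary law $\pi$. Holding is allowed. Let $T_v\geq 0$ be the time of the first visit to $v$, and let $T_{\rm cov}=\max_vT_v$. Write $h_k=\sum_{i\le k}1/i$.

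Simple random walk on the complete graph, whose transition matrix we call $P_*$, has expected cover time $(n-1)h_{n-1}$. In their 1994 chapter on cover times, Aldous and Fill [2, Chapter 6] pose the open problem of proving that every reversible chain satisfies
$$\mathbb E_\pi T_{\rm cov}\ \ge\ (n-1)h_{n-1}.\tag{1}$$
Reversibility is needed, as the directed cycle shows. The stationary start is needed too: a path with rapidly increasing weights is covered from its light end in about $n$ steps.

**Previous results.** Aldous [1] proved a lower bound $cn\log n$ for graphs. Feige [7] proved the bound $(1-o(1))n\log n$ for simple random walk on unweighted graphs, from any start. For general reversible chains, the bounds I know of lose a constant factor. They rest on Matthews' method [9] and its commute-time form, due to Kahn, Kim, Lovász and Vu [8]. For instance, Cooper, Frieze and Petti [4] note that Feige's theorem is stated only for simple random walk, and record the general bound $(n/4)\log(n/2)$.

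**New results.** Let $\|\cdot\|_F$ denote the Frobenius norm.

**Theorem 1.** *There are absolute constants $c>0$ and $n_0$ such that every irreducible reversible chain on $n\ge n_0$ states satisfies*
$$\mathbb E_\pi T_{\rm cov}\ \ge\ (n-1)h_{n-1}+c\,(\log n)\,\|P-P_*\|_F^2 .$$
*In particular, (1) holds for $n\ge n_0$, with equality only for $P=P_*$.*

The factor $\log n$ is optimal. On $K_{n/2,n/2}$ we have $\|P-P_*\|_F^2=\frac{n-2}{n-1}$. All mean hitting times there are at most $n$, so Matthews' upper bound gives $\mathbb E_\pi T_{\rm cov}\le(n-1)h_{n-1}+h_{n-1}$.

The constant $n_0$ is effective but very large, and **I do not prove (1) for $n<n_0$**. The next two theorems hold for every $n$.

**Theorem 2.** *Every irreducible reversible chain on $n$ states satisfies $\mathbb E_\pi T_{\rm cov}\ge (n+1)h_n-\tfrac73n$.*

Write $H(u,v)=\mathbb E_uT_v$ and $\kappa(u,v)=H(u,v)+H(v,u)$. Let $T^+_{\rm cov}$ be the time of the first return to the starting state after $T_{\rm cov}$.

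**Theorem 3.** *Suppose two irreducible reversible chains on $V$ satisfy $\kappa(u,v)\le\Lambda\kappa'(u,v)$ for all $u,v$. Then $\mathbb E_oT^+_{\rm cov}\le\Lambda\,\mathbb E'_oT^+_{\rm cov}$ for every $o\in V$.*

For $t_{\rm cov}=\max_o\mathbb E_oT_{\rm cov}$ this gives $t_{\rm cov}\le2\Lambda t'_{\rm cov}$. Ding, Lee and Peres [6] obtained $t_{\rm cov}\le O(\Lambda)\,t'_{\rm cov}$ using majorizing measures. By the commute time identity and Rayleigh monotonicity, Theorem 3 also shows that adding an edge to a connected graph with $m$ edges multiplies $t_{\rm cov}$ by at most $2+2/m$. Barlow, Ding, Nachmias and Peres [3] proved the factor $4$.

**Method.** Ottolini and Steinerberger [10] show that, in a dense random graph, $H(u,v)$ is a function of $v$ plus an explicit bounded correction plus $o(1)$. They start from an exact identity, prove a cheap uniform bound, and feed that bound back into the identity. The remaining error is a product of two small quantities: the distance of a probability law from equilibrium, and the deviation of the hitting times from $n$.

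The example $K_{n/2,n/2}$ shows that bounded corrections to hitting times are what decide (1). Our argument has a similar shape, with the law of the last vertices visited in place of their three-step distribution. Section 2 gives the exact identity. It is Matthews' argument [9], with the auxiliary random order supplied by a second process. Section 3 gives the cheap bound and the bootstrap. Section 4 reduces an arbitrary chain to one where the bootstrap applies. Sections 5 and 6 finish the proof.

**Notation.** We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$. The vectors $\delta_v$ form the standard basis, $\mathbf 1$ is the all-ones vector, $J=\mathbf 1\mathbf 1^{\mathsf T}$ and $\Pi=I-J/n$. The symbol $\preceq$ denotes the positive semidefinite order, and $\|\cdot\|$ is the Euclidean norm.

## 2. An exact identity

Let $L$ be the Laplacian of a connected weighted graph on $V$, let $G$ be its pseudoinverse, and let $\mu$ be a probability vector with full support. The *$(L,\mu)$-walk* is the continuous-time chain that jumps from $u$ to $v\ne u$ at rate $-L(u,v)/\mu(u)$. Started from $\mu$, it defines
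$$\mathcal C(L,\mu,A)=\mathbb E_\mu\max_{v\in A}T_v\qquad(\emptyset\neq A\subseteq V).$$
If $L=a\operatorname{diag}(\pi)(I-P)$ and $\mu=\pi$, this walk performs the steps of $P$ at rate $a$. By Wald's identity, its mean hitting, cover and cover-and-return times are those of $P$ divided by $a$.

For $N\succeq0$ put
$$\|\xi\|_N^2=\xi^{\mathsf T}N\xi,\qquad \widehat N(u,v)=(\delta_u-\mu)^{\mathsf T}N(\delta_v-\mu).$$
The mean hitting times of the $(L,\mu)$-walk satisfy $LH(\cdot,v)=\mu-\delta_v$. Away from $v$ this is the first-step equation. At $v$ it follows because both sides sum to zero; that coordinate is the return-time identity of [10, Lemma 1]. Solving gives
$$H(u,v)=\widehat G(v,v)-\widehat G(u,v),\qquad \mathbb E_\mu T_v=\widehat G(v,v).\tag{2}$$

Let $\sigma,\tau$ be linear orders on $A$. Their *frontier* $z=(z_1,\dots,z_r)$ lists, in increasing $\sigma$-order, the elements $v$ such that no element is later than $v$ in both orders. The list decreases in $\tau$. Thus $z_1$ is $\tau$-last and $z_r$ is $\sigma$-last. Exchanging $\sigma$ and $\tau$ reverses the list.

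Every element outside the frontier is earlier, in both orders, than some element of the frontier. It follows that
$$(x,u)=(z_i,z_{i+1})\text{ for some }i\iff \begin{cases}x<_\sigma u,\quad u<_\tau x,\ \text{ and}\\ \text{no $w$ has both } w>_\sigma x \text{ and } w>_\tau u.\end{cases}\tag{3}$$
Define the energy
$$\begin{aligned}\mathcal E_N(z)&=\sum_{i=1}^r\widehat N(z_i,z_i)-\sum_{i=1}^{r-1}\widehat N(z_i,z_{i+1})\\&=\frac12\Big(\|\delta_{z_1}-\mu\|_N^2+\sum_{i=1}^{r-1}\|\delta_{z_i}-\delta_{z_{i+1}}\|_N^2+\|\delta_{z_r}-\mu\|_N^2\Big).\end{aligned}\tag{4}$$
It is linear and increasing in $N$, and it is unchanged when $z$ is reversed.

**Lemma 4.** *Let $\sigma$ order $A$ by the times $(T_v)_{v\in A}$, and let $\tau$ be any random order independent of the process generating these times.*

*(a) If the $T_v$ are the hitting times of the $(L,\mu)$-walk started from a law $\nu$, and $H(\nu,v)=\mathbb E_\nu T_v$, then*
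$$\mathbb E\max_{v\in A}T_v=\mathbb E\Big[H(\nu,z_1)+\sum_{i<r}H(z_i,z_{i+1})\Big].$$
*In particular, for $\nu=\mu$ we have $\mathcal C(L,\mu,A)=\mathbb E\,\mathcal E_G(z)$.*

*(b) If the $T_v$ are independent exponential variables with means $t_v$, then*
$$F(t):=\mathbb E\max_{v\in A}T_v=\mathbb E\sum_{i\le r}t_{z_i}.$$

*Proof.* Condition on $\tau$ and list $A$ as $v_1,v_2,\dots$ in decreasing $\tau$-order. Let $C_l=\max_{i\le l}T_{v_i}$, and let $y_l$ be the vertex attaining this maximum. The frontier consists of $v_1$ and those $v_l$ with $T_{v_l}>C_{l-1}$. For such a $v_l$, its predecessor in the frontier is $y_{l-1}$.

The event $\{T_{v_l}>C_{l-1}\}$ is determined at the stopping time $C_{l-1}$. On this event, the conditional mean of $C_l-C_{l-1}$ is $H(y_{l-1},v_l)$ in case (a) and $t_{v_l}$ in case (b). Off it, the increment is zero. Sum over $l$. The last assertion of (a) follows from (2). ∎

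**Corollary 5.** *(a) If $L\preceq\widetilde L$ are Laplacians of connected weighted graphs, then $\mathcal C(L,\mu,A)\ge\mathcal C(\widetilde L,\mu,A)$.*

*(b) If $\|\delta_u-\delta_v\|_G^2\ge2a$ for all distinct $u,v\in A$, then $\mathcal C(L,\mu,A)\ge a(h_{|A|}-1)$.*

*Proof.* (a) Run the two walks independently, and let $\sigma,\tau$ be their first-visit orders on $A$. Apply Lemma 4 to each walk, using the other walk's order. The two sides become $\mathbb E\,\mathcal E_G(z)$ and $\mathbb E\,\mathcal E_{\widetilde G}(z)$ for the same frontier $z$. The pseudoinverses satisfy $G\succeq\widetilde G$.

(b) Take $\tau$ uniform. Then $\mathbb E r=h_{|A|}$, and (4) gives the claim. This part is essentially the bound of [8]. ∎

**Proof of Theorem 3.** Run the two chains independently from $o$, and let $z$ be the frontier of their first-visit orders. Put $z_0=z_{r+1}=o$. Lemma 4 and the strong Markov property at $T_{\rm cov}$ give
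$$\mathbb E_oT_{\rm cov}^+=\mathbb E\sum_{i=0}^rH(z_i,z_{i+1})=\frac12\,\mathbb E\sum_{i=0}^r\kappa(z_i,z_{i+1}).$$
The second equality is the cycle identity of [5]: by (2), the differences $H(u,v)-H(v,u)$ telescope around a cycle. The second chain has the same frontier in reverse order. So it satisfies the same formula with $\kappa'$ in place of $\kappa$. ∎

**Proof of Theorem 2.** Take $L=\operatorname{diag}(\pi)(I-P)$ and $\mu=\pi$. Let $\pi_{(1)}\le\dots\le\pi_{(n)}$ be the values of $\pi$, and let $A$ consist of $k$ states of smallest mass. List $A$ as $x_1,\dots,x_k$ in reverse order of first visit. Put $y_j=\delta_{x_j}-\pi$, $m_j=(y_1+\dots+y_j)/j$ and $m_0=0$.

Take $\tau$ uniform. Given the walk, $x_j$ lies in the frontier with probability $1/j$. By (3), for $i<j$ the pair $(x_j,x_i)$ is consecutive in it with probability $1/(j(j-1))$. Since $m_j-m_{j-1}=(y_j-m_{j-1})/j$,
$$\mathbb E[\mathcal E_G(z)\mid\sigma]=\sum_{j=1}^k\frac{y_j^{\mathsf T}G(y_j-m_{j-1})}j=\frac12\|m_k\|_G^2+\sum_{j=1}^k\frac{j-\frac12}{j^2}\|y_j-m_{j-1}\|_G^2 .$$
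For $j\ge2$, the vector $y_j-m_{j-1}$ has sum zero and has entry $1$ at $x_j$. By Cauchy–Schwarz,
$$\|y_j-m_{j-1}\|_G^2\ge1/L(x_j,x_j)\ge1/\pi_{(k)}.$$
As $\sum_{j\ge2}j^{-2}<2/3$, we get $\pi_{(k)}\,\mathbb E_\pi T_{\rm cov}\ge h_k-\frac43$. Sum over $k$ and use $\sum_{k\le n}h_k=(n+1)h_n-n$. ∎

## 3. The bootstrap

Fix $\alpha=1/10$ and $\theta=\alpha/25=1/250$. Let $|A|=k\ge3$ and let $d:A\to[0,\infty)$. Write $d(S)=\sum_{v\in S}d(v)$. In a given order, say that $S$ *outlasts* $W$ if every element of $S$ is later than every element of $W$.

Call a random order on $A$ *$d$-balanced* if the following two conditions hold whenever $v\in S\subseteq A$.

* **(B0)** $\big|\mathbb P(v\text{ is first in }S)-1/|S|\big|\le d(S)$.
* **(B1)** If $y\in W\subseteq A\setminus S$, and $E$ is the event that $S$ outlasts $W$ and $y$ is last in $W$, then
$$\big|\mathbb P(E,\ v\text{ is first in }S)-\mathbb P(E)/|S|\big|\le\min\{\theta,\ d(S)+d(y)\}\,\mathbb P(E).$$

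The uniform order is $d$-balanced for every $d$.

**Lemma 6 (cheap bound).** *In a $d$-balanced order, if $B,W\subseteq A$ are disjoint and $1\le|B|=i\le4$, then*
$$\mathbb P(B\text{ outlasts }W)\lesssim(1+|W|)^{\alpha-i}.$$

*Proof.* Let $w_1,w_2,\dots$ be an independent uniform listing of $W$. Define:

* $p_l$, the probability that $B$ outlasts $\{w_1,\dots,w_l\}$, so that $p_0=1$;
* $E_l$, the event that $B\cup\{w_l\}$ outlasts $\{w_1,\dots,w_{l-1}\}$;
* $a_l$, the probability that $E_l$ occurs and $w_l$ is first in $B\cup\{w_l\}$.

Then
$$a_l=p_l/l,\qquad \mathbb P(E_l)=p_{l-1}-p_l+a_l.\tag{5}$$
For the first identity, $a_l$ is the probability that $B$ outlasts $\{w_1,\dots,w_l\}$ and $w_l$ is last in that set, and $w_1,\dots,w_l$ are exchangeable. For the second, $p_{l-1}-p_l$ is the probability that $E_l$ occurs and $w_l$ is not first in $B\cup\{w_l\}$.

For $l\ge2$, condition on the listing and sum (B1) over $y\in\{w_1,\dots,w_{l-1}\}$. This gives $a_l\le(\frac1{i+1}+\theta)\mathbb P(E_l)$. Hence $\mathbb P(E_l)\ge(i+1-25\theta)a_l$, and (5) yields
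$$p_{l-1}\ge\Big(1+\frac{i-\alpha}l\Big)p_l .$$
Multiply these inequalities and use $p_1\le1$. ∎

For distinct $x,u\in S$, let $q_S(x,u)$ be the probability that $x$ is second last and $u$ is last in $S$. We now feed Lemma 6 back into (5).

**Lemma 7.** *In a $d$-balanced order, if $|S|=m\ge2$, then*
$$\Big|q_S(x,u)-\frac1{m(m-1)}\Big|\lesssim m^{\alpha-2}\Big(d(x)+d(u)+\frac{d(S)}m\Big).$$

*Proof.* For $m=2$ this is (B0). For $m\ge3$, use the notation of the previous proof with $B=\{x,u\}$ and $W=S\setminus B$. Put $\eta=d(x)+d(u)+d(W)/|W|$.

Condition on the listing. By Lemma 6, $E_l$ has probability $\lesssim l^{\alpha-3}$. For $j<l$, the event that $E_l$ occurs and $w_j$ is last in $\{w_1,\dots,w_{l-1}\}$ forces four specified elements to outlast $l-2$ others. So it has probability $\lesssim l^{\alpha-4}$.

Apply (B1), or (B0) when $l=1$, and average over the listing. This gives
$$|\mathbb P(E_l)-3a_l|\lesssim \mathbb E\Big[l^{\alpha-3}\big(d(x)+d(u)+d(w_l)\big)+l^{\alpha-4}\sum_{j<l}d(w_j)\Big]\lesssim l^{\alpha-3}\eta .$$
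By (5),
$$\binom{l+1}2\big(\mathbb P(E_l)-3a_l\big)=\binom{l+1}2p_{l-1}-\binom{l+2}2p_l .$$
Summing over $1\le l\le m-2$ gives $\big|1-\binom m2p_{m-2}\big|\lesssim m^\alpha\eta$.

Finally, apply (B1) to the sets $B$ and $W$ and sum over $y\in W$. Lemma 6, with $i=2$ and $i=3$, gives
$$\big|q_S(x,u)-\tfrac12p_{m-2}\big|\lesssim m^{\alpha-2}\big(d(x)+d(u)\big)+m^{\alpha-3}d(W).$$
Combine the last two estimates. ∎

**Proposition 8.** *Let $\sigma,\tau$ be independent $d$-balanced orders on $A$. Let $\Omega(x,u)$ be the probability of the event in (3), and put $\omega=\frac{h_k-1}{k(k-1)}$. Let $\nu$ be the law of either $z_1$ or $z_r$. Then*
$$\sum_{x\ne u}\big(\Omega(x,u)-\omega\big)^2\lesssim k^{6\alpha-3}\|d\|^2,\qquad \sum_{v\in A}\Big(\nu(v)-\frac1k\Big)^2\lesssim k^{2\alpha-2}\|d\|^2 .$$

*Proof.* Summing Lemma 7 over $x$, with $S=A$, gives $|\nu(u)-1/k|\lesssim k^{\alpha-1}(d(u)+d(A)/k)$. This implies the second bound.

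For the first bound, let $W_B^\tau$ be the set of elements outside $B$ that are $\tau$-later than the $\tau$-first element of $B$. We claim that for $|B|=i\in\{2,3\}$,
$$\mathbb E\,(1+|W_B^\tau|)^{-i}\lesssim k^{2\alpha-i}.\tag{6}$$
Let $\rho$ be an independent uniform order, and consider the event $W_B^\tau\cap W_B^\rho=\emptyset$. It has two descriptions.

* It says that $B$ outlasts $W_B^\tau$ in $\rho$. Given $\tau$, this has probability $\binom{|W_B^\tau|+i}{i}^{-1}\ge(1+|W_B^\tau|)^{-i}$.
* It says that $B$ outlasts $W_B^\rho$ in $\tau$. Given $\rho$, this has probability $\lesssim k^\alpha(1+|W_B^\rho|)^{-i}$, by Lemma 6.

Since $\mathbb P(|W_B^\rho|=j)=\binom{j+i-1}{i-1}/\binom ki\lesssim(1+j)^{i-1}k^{-i}$, the left side of (6) is $\lesssim k^{\alpha-i}\log k$. This proves (6).

Now fix $x\ne u$ and put $S=\{w:w\ge_\tau u\}$. By (3),
$$\Omega(x,u)=\mathbb E\big[1_{\{u<_\tau x\}}\,q_S(x,u)\big],$$
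where $q_S$ refers to $\sigma$. When $u<_\tau x$, we have $S=B\cup W_B^\tau$ both for $B=\{x,u\}$ and for $B=\{x,u,v\}$ with $v\in S\setminus\{x,u\}$. By Lemma 7, replacing $\sigma$ by a uniform order therefore changes $\Omega(x,u)$ by at most a constant times
$$k^\alpha\Big[(d(x)+d(u))\,\mathbb E(1+|W^\tau_{\{x,u\}}|)^{-2}+\sum_{v\ne x,u}d(v)\,\mathbb E(1+|W^\tau_{\{x,u,v\}}|)^{-3}\Big].$$
By (6), this is $\lesssim k^{3\alpha-2}\big(d(x)+d(u)+d(A)/k\big)$.

By symmetry, we may next replace $\tau$ by a uniform order at the same cost. When both orders are uniform, $\Omega$ is constant and sums to $\mathbb Er-1=h_k-1$, so it equals $\omega$. Square the resulting bound on $|\Omega(x,u)-\omega|$ and sum over pairs. ∎

## 4. Regularising an arbitrary chain

From now on $n$ is sufficiently large. Fix the absolute constants
$$\gamma=10^{-8},\qquad\varepsilon=\gamma^2/100,\qquad M=2+8/\varepsilon .$$
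Take $\mu=\pi$ and
$$L=(n-1)\operatorname{diag}(\pi)(I-P),\qquad \ell=n-1-\operatorname{tr}L\ge0 .$$
Then $\mathbb E_\pi T_{\rm cov}=(n-1)\,\mathcal C(L,\pi,V)$. For $P=P_*$ we have $L=\Pi$.

Since $\|P-P_*\|_F^2\le2n$, Theorem 1 is immediate unless
$$\mathcal C(L,\pi,V)\le(1+\varepsilon/10)\log n.\tag{7}$$
We assume (7).

### Adding conductance at hard-to-reach vertices

Let
$$L_v=\frac1n\sum_u(\delta_v-\delta_u)(\delta_v-\delta_u)^{\mathsf T}=(\Pi\delta_v)(\Pi\delta_v)^{\mathsf T}+\frac1n\Pi .$$
This is the Laplacian of a star, and $\operatorname{tr}L_v\le2$. For symmetric $N$ with $N\mathbf 1=0$ we have $\operatorname{tr}(L_vN)=N(v,v)+\operatorname{tr}N/n$.

Choose $s\in[0,\infty)^V$ to maximise
$$\log\det\Big(\big(L+\textstyle\sum_vs_vL_v\big)\big|_{\mathbf 1^\perp}\Big)-(2+4\varepsilon)\sum_vs_v .$$
A maximiser exists, because the function is continuous and tends to $-\infty$ as $\sum_v s_v\to\infty$. Put $\widetilde L=L+\sum_vs_vL_v$. **From now on, $G$ is the pseudoinverse of $\widetilde L$.** The first-order conditions say that for every $v$,
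$$\operatorname{tr}(L_vG)=G(v,v)+\frac{\operatorname{tr}G}n\le2+4\varepsilon,\quad\text{with equality if }s_v>0.\tag{8}$$

Let $\lambda_1,\dots,\lambda_{n-1}$ be the nonzero eigenvalues of $\widetilde L$. For $a\in\{2,M\}$, let $G_a$ be obtained from $G$ by replacing each eigenvalue $1/\lambda_i$ by $\min(1/\lambda_i,a)$. Define
$$X=G_M-\Pi,\qquad Y=G_2-\Pi,\qquad R=G-G_M\succeq0 .$$
We measure the distance from the complete graph by a number $\Delta$ and a set $D$:
$$\psi(\lambda)=\min(1/\lambda,M)-2+\lambda,\qquad\Delta=\ell+\sum_i\psi(\lambda_i),\qquad D=\{v:G_M(v,v)\ge1+\varepsilon\}.$$
Here $\psi(\lambda)=(\lambda-1)^2/\lambda$ for $\lambda\ge1/M$, and $\psi(\lambda)\ge M-2$ for $\lambda<1/M$. In particular $\psi\ge0$ everywhere and $\psi\ge1/2$ on $(0,1/2]$. Comparing eigenvalues one at a time gives
$$\|X\|_F^2\le2M\Delta,\qquad\|Y\|_F^2\le2\Delta,\qquad\operatorname{tr}X=\Delta-\operatorname{tr}(\widetilde L-L).\tag{9}$$

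**Lemma 9.**

*(a) There is $D'\subseteq D$ with $|D|\lesssim|D'|\le n^{1-\varepsilon/3}$ and $|G_M(u,v)|\le\varepsilon/2$ for all distinct $u,v\in D'$.*

*(b) We have $\operatorname{tr}(\widetilde L-L)\le\Delta/4+2|D|$, and hence $\operatorname{tr}X\ge3\Delta/4-2|D|$.*

*(c) We have $\Delta\le3\varepsilon n$, and $G(v,v)\le1+5\varepsilon$ for all $v$.*

*Proof.* (a) Each row of $G_M$ has squared norm at most $M^2$. So it has at most $4M^2/\varepsilon^2$ entries exceeding $\varepsilon/2$ in absolute value. A greedy choice gives $D'$ with the stated entry bound and $|D'|\ge|D|/(1+4M^2/\varepsilon^2)$.

For distinct $u,v\in D'$ we have $\|\delta_u-\delta_v\|_G^2\ge\|\delta_u-\delta_v\|^2_{G_M}\ge2+\varepsilon$. If $D'\neq\emptyset$, Corollary 5 and (7) give
$$(1+\varepsilon/2)(h_{|D'|}-1)\le(1+\varepsilon/10)\log n .$$
Since $(1+\varepsilon/10)/(1+\varepsilon/2)<1-\varepsilon/3$, we get $|D'|\le n^{1-\varepsilon/3}$.

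(b) By (a), $|D|=o(n)$. Hence $\operatorname{tr}G_M\le(1+\varepsilon)n+M|D|\le(1+2\varepsilon)n$. If $v\notin D$ and $s_v>0$, then (8) gives
$$\operatorname{tr}(L_vR)\ge(2+4\varepsilon)-(1+\varepsilon)-(1+2\varepsilon)=\varepsilon .$$
The matrices $L$, $L_v$ and $R$ are positive semidefinite, so
$$\varepsilon\sum_{v\notin D}s_v\le\operatorname{tr}(\widetilde LR)\le\#\{i:\lambda_i<1/M\}\le\frac\Delta{M-2}=\frac{\varepsilon\Delta}8 .$$
For $v\in D$, test the inequality $s_v(\Pi\delta_v)(\Pi\delta_v)^{\mathsf T}\preceq\widetilde L$ on the vector $G\delta_v$. This gives $s_vG(v,v)\le1$, so $s_v\le1$. Now use $\operatorname{tr}L_v\le2$ and (9).

(c) We have $3\Delta/4-2|D|\le\operatorname{tr}X\le2\varepsilon n+1$, so $\Delta\le3\varepsilon n$. Also $\operatorname{tr}G\ge n-1+\operatorname{tr}X\ge(1-\varepsilon)n$. So (8) gives $G(v,v)\le1+5\varepsilon$. ∎

### The target set

Put
$$A_0=\{v:\max_u|Y(v,u)|\le\gamma\},\qquad A=A_0\cup D',\qquad A_1=A\setminus D'.$$
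By (9) and Lemma 9(c),
$$|V\setminus A_0|\le\frac{2\Delta}{\gamma^2}=\frac{\Delta}{50\varepsilon}\le\frac{3n}{50}.\tag{10}$$
In particular $|A_1|\ge n/2$ and $n-|A_1|\lesssim\Delta+|D|$.

**Lemma 10.** *For all $u,v\in A$ we have $|G(u,v)-I(u,v)|\le\theta/4$ and $|X(v,v)|\le\theta/4$. Moreover,*
$$\sum_{v\in A_1}X(v,v)\ge\Delta/2-3|D|.\tag{11}$$

*Proof.* Recall that $\theta/4=10^{-3}$. For $v\in A$ we have $1-2\gamma\le G_M(v,v)\le G(v,v)\le1+5\varepsilon$. This handles the diagonal entries.

The matrix $G-G_2$ is positive semidefinite. Its diagonal entries are at most $2$ everywhere, and at most $\gamma+5\varepsilon+1/n\le2\gamma$ on $A_0$. So for $v\in A_0$ and $u\ne v$,
$$|G(u,v)|\le\gamma+1/n+2\sqrt\gamma\le\theta/4 .$$
On $D'$ the diagonal entries of $R$ are at most $4\varepsilon$. So for distinct $u,v\in D'$ we have $|G(u,v)|\le\varepsilon/2+4\varepsilon\le\theta/4$.

Finally, $X(v,v)\le6\varepsilon$ for every $v\in V$. The sum in (11) is therefore at least $\operatorname{tr}X-6\varepsilon(|V\setminus A_0|+|D|)$. Apply Lemma 9(b) and (10). ∎

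We will compare the walk with independent exponential variables of means
$$t_v=1+X(v,v)\qquad(v\in A).$$

**Lemma 11.** $\displaystyle F(t)\ge h_n+\frac{\log n}{7n}\,(\Delta+|D|)$.

*Proof.* We have $F(t)=\mathbb E\max_vt_v\xi_v$ for independent mean-one exponentials $\xi_v$. So $F$ is symmetric, convex and increasing. By (11), the average of $t$ over $A_1$ is at least
$$t_*=1+\frac{\Delta}{6n}-\frac{6|D|}n,$$
and $0<t_*\le1+\varepsilon/2$ by Lemma 9. On $D'$ we have $t_v\ge1+\varepsilon$. Averaging $t$ over permutations of $A_1$, we obtain
$$F(t)\ge\mathbb E\max\{t_*\zeta_1,\ (1+\varepsilon)\zeta_2\},$$
where $\zeta_1=\max_{v\in A_1}\xi_v$ and $\zeta_2=\max_{v\in D'}\xi_v$, with $\zeta_2=0$ if $D'=\emptyset$.

The event $\zeta_1\le\log n$ has probability at least $1/4$. The independent event $\zeta_2>(1-\varepsilon/3)\log n+1$ has probability at least $|D'|n^{\varepsilon/3-1}/(2e)$, because $|D'|n^{\varepsilon/3-1}\le1$. When both occur, $(1+\varepsilon)\zeta_2\ge t_*\zeta_1+1$. Hence
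$$F(t)\ge t_*h_{|A_1|}+\frac{|D'|\,n^{\varepsilon/3}}{8e\,n}.$$
Also $h_{|A_1|}\ge\log(n/2)$ and $h_n-h_{|A_1|}\lesssim(\Delta+|D|)/n$. Therefore
$$n\big(F(t)-h_n\big)\ge\frac\Delta6\log\frac n2-6|D|h_n-C(\Delta+|D|)+\frac{|D'|\,n^{\varepsilon/3}}{8e}.$$
Since $|D|\lesssim|D'|$, the lemma follows for large $n$. ∎

## 5. The main estimate

Let $\sigma$ be the first-visit order on $A$ of the $(\widetilde L,\pi)$-walk started from $\pi$. Let $\tau$ be the order of independent exponential variables with means $t_v$, independent of the walk. Put
$$\beta=G_M\pi,\qquad b=\pi^{\mathsf T}G_M\pi,\qquad\Gamma=\sum_{v\in A}\widehat R(v,v),$$
$$d(v)=8\Big(\max_u|X(v,u)|+|\beta(v)|+\widehat R(v,v)\Big)\qquad(v\in A).$$
Then $\beta^{\mathsf T}\mathbf 1=0$ and $\|\beta\|^2\le Mb$. By the triangle inequality,
$$0\le\widehat R(v,v)\le\|\delta_v-\pi\|_G^2\le4\max_wG(w,w)\le8.$$
Together with (9), these bounds give
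$$\|d\|^2\lesssim\Delta+b+\Gamma.\tag{12}$$

**Lemma 12.** *Both $\sigma$ and $\tau$ are $d$-balanced.*

*Proof.* For $\tau$, memorylessness shows that $v$ is first in $S$ with probability $t_v^{-1}/\sum_{u\in S}t_u^{-1}$. This holds both unconditionally and given the event in (B1). The probability is within $4\max_{u\in S}|X(u,u)|\le\min\{\theta,d(S)\}$ of $1/|S|$.

For $\sigma$, let $p$ be the law of the first point of $S$ hit by the walk started from a law $\nu$. By the strong Markov property at time $\max_{w\in W}T_w$, it suffices to consider $\nu=\delta_y$ with $y\in A\setminus S$ for (B1), and $\nu=\pi$ for (B0).

For $u,v\in S$, the function $G(\delta_u-\delta_v)$ is harmonic off $S$. Optional stopping shows that $G(p-\nu)$ is constant on $S$. The same holds for $\widehat G(p-\nu)$, which differs from it by a constant vector.

Take $\nu=\delta_y$. Suppose that $G$ or $\widehat G$ is written as $I+aJ+K$, with $|K|\le\eta$ entrywise on $(S\cup\{y\})^2$. Then $p+K(p-\delta_y)$ is constant on $S$. So any two entries of $p$ on $S$ differ by at most $4\eta$, and $|p(v)-1/|S||\le4\eta$. We use this twice.

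* With $K=G-I$, Lemma 10 gives the bound $\theta$.
* We have $\widehat G=I+(b-1/n)J+K$, where $K(u,v)=X(u,v)-\beta(u)-\beta(v)+\widehat R(u,v)$. Since $\widehat R\succeq0$, we have $|K(u,v)|\le(d(u)+d(v))/8$ on $A$. This gives the bound $d(S)+d(y)$.

This proves (B1). For $\nu=\pi$, note that $\widehat G\pi=0$. With the second choice of $K$, the vector $p+Kp$ is then constant on $S$, and (B0) follows in the same way. ∎

**Proposition 13.** $\displaystyle\mathcal C(L,\pi,V)\ge h_{n-1}+\frac{\log n}{8n}\,(\Delta+|D|)$.

*Proof.* Let $z$ be the frontier of $\sigma$ and $\tau$. By Corollary 5(a) and Lemma 4(a),
$$\mathcal C(L,\pi,V)\ge\mathcal C(\widetilde L,\pi,A)=\mathbb E\,\mathcal E_{G_M}(z)+\mathbb E\,\mathcal E_R(z).$$
Substituting $G_M=\Pi+X$ in the first line of (4) gives
$$\mathcal E_{G_M}(z)=\sum_{i\le r}t_{z_i}-\frac1n-\sum_{i<r}X(z_i,z_{i+1})+b-\beta(z_1)-\beta(z_r).$$
By Lemma 4(b), with the roles of the two orders exchanged, the first sum has mean $F(t)$. The second line of (4) gives $\mathcal E_R(z)\ge\frac12\widehat R(z_1,z_1)$. Hence
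$$\mathcal C(L,\pi,V)\ge F(t)-\frac1n-\sum_{x\ne u\in A}\Omega(x,u)X(x,u)+\big(b-\mathbb E\beta(z_1)-\mathbb E\beta(z_r)\big)+\frac12\mathbb E\widehat R(z_1,z_1).\tag{13}$$
Put $\Sigma=\Delta+|D|+b+\Gamma$ and $k=|A|\ge n/2$. We estimate the last three terms of (13).

*The pair term.* We have $X\mathbf 1=0$ and $X\preceq MI$, and the diagonal of $X$ is positive on $D'$. So (10) and (11) give
$$\sum_{x\ne u\in A}X(x,u)=\mathbf 1_{V\setminus A}^{\mathsf T}X\mathbf 1_{V\setminus A}-\sum_{v\in A}X(v,v)\le M|V\setminus A|+3|D|\lesssim\Sigma .$$
Write $\Omega=\omega+(\Omega-\omega)$. Cauchy–Schwarz, Proposition 8, (9) and (12) give
$$\sum_{x\ne u\in A}\Omega(x,u)X(x,u)\lesssim\frac{\log n}{n^2}\,\Sigma+n^{3\alpha-3/2}\,\|d\|\,\|X\|_F\lesssim n^{-6/5}\,\Sigma .$$

*The endpoint term.* Let $\nu$ be the law of $z_1$ or $z_r$, extended by zero to $V$. By Proposition 8, (10) and (12),
$$\|\nu-\mathbf 1/n\|^2=\sum_{v\in A}\Big(\nu(v)-\frac1k\Big)^2+\frac1k-\frac1n\lesssim n^{2\alpha-2}\,\Sigma .$$
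Since $\beta^{\mathsf T}\mathbf 1=0$,
$$|\nu^{\mathsf T}\beta|\le\|\nu-\mathbf 1/n\|\sqrt{Mb}\le b/4+M\|\nu-\mathbf 1/n\|^2 .$$
So the endpoint term is at least $b/2-Cn^{-6/5}\Sigma$.

*The last term.* We have $z_1=v$ if the exponential variable at $v$ exceeds $(1+\theta)\log n$ and no other one does. All the means lie in $[1-\theta,1+\theta]$, so
$$\mathbb P(z_1=v)\ge n^{-(1+\theta)/(1-\theta)}(1-1/n)^n\ge\tfrac14n^{-11/10}.$$
The last term is therefore at least $\frac18n^{-11/10}\,\Gamma$.

Insert these three estimates and Lemma 11 into (13):
$$\mathcal C(L,\pi,V)\ge h_{n-1}+\frac{\log n}{7n}(\Delta+|D|)+\frac b2+\frac{\Gamma}{8n^{11/10}}-\frac{C}{n^{6/5}}\big(\Delta+|D|+b+\Gamma\big).$$
For large $n$, each part of the error is absorbed by the corresponding positive term. ∎

## 6. Proof of Theorem 1

Proposition 13 already gives (1). To finish, it suffices to show that
$$\|P-P_*\|_F^2\lesssim\Delta':=\Delta+|D|.$$

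Write $Z=L-\Pi=Z_1+Z_2$, where $Z_1$ is the part of the spectral decomposition of $\widetilde L-\Pi$ with $\lambda_i\le2$. We have $(\lambda-1)^2\le2\psi(\lambda)$ for $\lambda\le2$, and $\lambda-1\le2\psi(\lambda)$ for $\lambda>2$. Hence $\|Z_1\|_F^2\le2\Delta$. By Lemma 9(b), the trace norm of $Z_2$ is at most $2\Delta+\operatorname{tr}(\widetilde L-L)\lesssim\Delta'$.

Let $U=\{v:L(v,v)\le2\}$. Let $N$ be the block-diagonal matrix equal to $Z$ on $U\times U$ and to the identity on the complementary block. By Gershgorin's theorem, the $U\times U$ block of $L$ has spectrum in $[0,4]$. So $N$ has operator norm at most $4$. Put
$$Q=\operatorname{tr}(NZ)=\sum_{u,v\in U}Z(u,v)^2+\sum_{v\notin U}Z(v,v).$$
For $v\notin U$ we have $Z(v,v)\ge L(v,v)/2>1$, so $\|N\|_F^2\le Q$. Thus
$$Q=\operatorname{tr}(NZ_1)+\operatorname{tr}(NZ_2)\le\sqrt{2\Delta Q}+C\Delta',$$
which gives $Q\lesssim\Delta'$.

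For $v\in U$ and $u\notin U$ we have $-2\le L(v,u)\le0$, so $Z(v,u)^2\le2|L(v,u)|+n^{-2}$. The sum over all such pairs is at most $2\sum_{u\notin U}L(u,u)+|V\setminus U|\lesssim Q$. Consequently
$$\sum_{v\in U}\|Z(v,\cdot)\|^2+|V\setminus U|\lesssim\Delta'.$$

Let $\ell_v=(n-1)\pi(v)P(v,v)$, so that $\sum_v\ell_v=\ell\le\Delta$. Put $\eta_v=\|Z(v,\cdot)\|+\ell_v$. The last display gives $\sum_v\min(1,\eta_v^2)\lesssim\Delta'$. The rows of $I-P$ and $I-P_*$ indexed by $v$ are, respectively,
$$\frac{\Pi(v,\cdot)+Z(v,\cdot)}{1-1/n+Z(v,v)+\ell_v}\qquad\text{and}\qquad\frac{\Pi(v,\cdot)}{1-1/n}.$$
If $\eta_v\le1/4$, their difference has norm $\lesssim\eta_v$. In every case it has norm at most $\sqrt2$, being a difference of probability vectors. Summing over $v$ gives $\|P-P_*\|_F^2\lesssim\Delta'$.

Since $\mathbb E_\pi T_{\rm cov}=(n-1)\,\mathcal C(L,\pi,V)$, Theorem 1 now follows from Proposition 13. ∎
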